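\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\per}{per}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Galois descents of sums of multiple polylogarithms at all levels}
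\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the two remaining parts of K.~C.~Au's conjecture on Galois descents of multiple polylogarithms. One of them is a special case of a descent from level $2N$ to level $N$, valid for every odd $N\geq3$ and every depth. We also determine exactly when a linear combination of Au's sums at algebraic points descends motivically to a given ring of $S$-integers, which contains the two parts proved by Y.~Zhou. Finally, we establish the reduction predicted by Broadhurst's conjecture on modular forms and alternating sums.
\end{abstract}
\maketitle

\section{Introduction}

A multiple polylogarithm (MPL) of weight $a_1+\dots+a_n$ and depth $n$ is the analytic continuation of a series
\[
\Li_{a_1,\dots,a_n}(z_1,\dots,z_n)\coloneqq\sum_{\ell_1>\dots>\ell_n>0}\frac{z_1^{\ell_1}\cdots z_n^{\ell_n}}{\ell_1^{a_1}\cdots\ell_n^{a_n}},\qquad a_1,\dots,a_n\in\Z_{>0}.
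\]
Let $\mu_N$ be the group of $N$-th roots of unity. The convergent MPLs of weight $w$ with all $z_j\in\mu_N$ are the cyclotomic multiple zeta values of level $N$, and we write $\fZ_w(N)$ for their $\Q$-span. These spaces satisfy $\fZ_w(N)\fZ_{w'}(N)\subseteq\fZ_{w+w'}(N)$. Level 1 gives the multiple zeta values (MZVs) $\zeta_{a_1,\dots,a_n}$, and level 2 gives the alternating MZVs.

For integers $w\geq n\geq1$, we study Au's sums and their counterparts with odd denominators:
\begin{align}
g_{w,n}(z)&\coloneqq(-1)^n\sum_{a_1+\dots+a_n=w}\ \sum_{\ell_1>\dots>\ell_n>0}\frac{z^{\ell_1}}{\ell_1^{a_1}\cdots\ell_n^{a_n}},\\
h_{w,n}(z)&\coloneqq(-1)^n\sum_{a_1+\dots+a_n=w}\ \sum_{\substack{\ell_1>\dots>\ell_n>0\\ \ell_1,\dots,\ell_n\text{ odd}}}\frac{z^{\ell_1}}{\ell_1^{a_1}\cdots\ell_n^{a_n}}.
\end{align}
Throughout, $\varrho\coloneqq e^{\pi i/3}$. Our starting points are the following two conjectures.

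\begin{conjecture}[Au {\cite[Conjecture 1.5]{Au}}]\label{conj:Au}
For all $w\geq n\geq1$:
\begin{enumerate}
\item[(a)] $\R g_{w,n}\big(\frac{1+i}2\big)$ and $\R g_{w,n}(i)$ belong to $\fZ_w(2)$;
\item[(b)] $\R g_{w,n}(\varrho)\in\fZ_w(1)$;
\item[(c)] $\Li_w(\sqrt5-2)-\Li_w(2-\sqrt5)\in\fZ_w(5)$;
\item[(d)] $\Li_w\big(-\frac18\big)-\frac{3^{w-1}}{2^{w-2}}\Li_w\big(\frac14\big)\in\fZ_w(2)$.
\end{enumerate}
\end{conjecture}

\begin{conjecture}[Broadhurst {\cite[Conjecture 6]{MDV}}]\label{conj:Br}
Let $w\geq4$ be even, and let $M_w$ be the dimension of the space of cusp forms of weight $w$ for $\mathrm{SL}_2(\Z)$. There are unique $Q_{w,k}\in\Q$ such that
\begin{equation}\label{eq:Br}
3^{w-4}\R\Li_{w-1,1}(\varrho,1)+\sum_{k=1}^{M_w}Q_{w,k}\Li_{w-2k-1,2k+1}(-1,-1)
\end{equation}
is a $\Q$-linear combination of MZVs of weight $w$ and depth at most $2$.
\end{conjecture}

Zhou \cite{Zhou} proved parts (a) and (b) of Conjecture \ref{conj:Au} by contour integration and the Wilf--Zeilberger method, and reported computations suggesting that $g_{w,n}$ has no such descent at several other roots of unity. He also obtained a weak form of Conjecture \ref{conj:Br}, which allows all alternating MZVs of depth at most 2, with polynomials in Riemann zeta values as coefficients. Parts (c) and (d) are not treated there, and we know of no proof of them in the literature. For other families, the motivic descent criteria of Glanois \cite{Gl} have recently been applied by Bachmann \cite{Ba}, while the iterated beta integrals of Hirose--Sato \cite{HS} have led to explicit descents \cite{CHS}.

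In this note, we prove the following results.
\begin{itemize}
\item \emph{Descents at every odd level} (Theorem \ref{thm:odd}). For odd $N\geq3$ and integers $0<a<b<N/2$, we have
\begin{equation}\label{eq:tan}
h_{w,n}\left(\frac{\tan(a\pi/N)}{\tan(b\pi/N)}\right)\in\fZ_w(N)
\end{equation}
in all weights and depths, although the constituent MPLs have level $2N$. The case $(N,a,b,n)=(5,1,2,1)$ is part (c).
\item \emph{An exact criterion} (Theorem \ref{thm:crit}). A combination $\sum_jc_jg_{w,n}(z_j)$ at algebraic points is a motivic period over a ring of $S$-integers $R$ for all $w,n$ if and only if the divisor $\sum_jc_j[z_j]$ is Galois invariant and every $z_j$ and $1-z_j$ has a positive power in $R^\times$. Parts (a) and (b) are special cases. Up to the anharmonic group, they are the only descents to a cyclotomic field that does not contain the argument (Corollary \ref{cor:list}). We also bound the depths needed after descent at $z=i$ and $z=\varrho$ (Corollary \ref{cor:depth}).
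\item \emph{Ladders} (Theorem \ref{thm:ladder}). A Galois invariant polylogarithmic ladder, based on a unit of $R$, descends to $R$ in every weight as soon as it does so in weight 1. This gives part (d), so Conjecture \ref{conj:Au} holds in full.
\item \emph{Broadhurst's reduction} (Theorem \ref{thm:Br}). The numbers $Q_{w,k}$ in Conjecture \ref{conj:Br} exist for every even $w\geq4$, and they are unique for the motivic lift of \eqref{eq:Br}.
\end{itemize}
All our descents and reductions are unconditional statements about complex numbers. The converse statements (non-descent and uniqueness) are proved for motivic periods. Their numerical versions would follow from Grothendieck's period conjecture, and we do not prove them.

In \S\ref{sec:odd}, we derive \eqref{eq:tan} from an explicit integral identity, without motives. In \S\ref{sec:mot}, we compute the motivic coaction on Au's sums, and deduce the criterion, the depth bounds and the theorem on ladders. Broadhurst's conjecture occupies \S\ref{sec:Br}.

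\section{Galois descents from polygon vertices}\label{sec:odd}

\subsection{Iterated integrals and their properties}
Write $0^k$ for a string of $k$ zeros. We set $I(0;0^k;z)\coloneqq\log^kz/k!$ for $k\geq0$, and for all other words
\[
I(0;c_1,\dots,c_w;z)\coloneqq\int_0^zI(0;c_1,\dots,c_{w-1};t)\frac{dt}{t-c_w},
\]
along the straight path. These integrals multiply by shuffling words. When $c_1\neq0$, they are unchanged by a simultaneous rescaling of $c_1,\dots,c_w,z$. They represent MPLs through
\begin{equation}\label{eq:LiI}
\Li_{a_1,\dots,a_n}(z_1,\dots,z_n)=(-1)^nI\Big(0;\frac1{z_1\cdots z_n},0^{a_n-1},\dots,\frac1{z_1},0^{a_1-1};1\Big).
\end{equation}
In particular,
\begin{align}
g_{w,n}(z)&=\sum_{\substack{c_2,\dots,c_w\in\{0,1\}\\c_2+\dots+c_w=n-1}}I(0;1,c_2,\dots,c_w;z),\label{eq:gI}\\
h_{w,n}(z)&=\frac1{(-2)^n}\sum_{a_1+\dots+a_n=w}\ \sum_{\epsilon_1,\dots,\epsilon_n=\pm1}\epsilon_1\cdots\epsilon_n\Li_{a_1,\dots,a_n}(\epsilon_1z,\epsilon_2,\dots,\epsilon_n).\label{eq:hLi}
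\end{align}
Thus $g_{w,n}$ is holomorphic on $\C\smallsetminus[1,\infty)$, and $h_{w,n}$ is holomorphic on
\[
\mathbb D\coloneqq\C\smallsetminus\big((-\infty,-1]\cup[1,\infty)\big).
\]
We will use the following special case of a result of Au.

\begin{lemma}[{\cite[Corollary 1.1]{Au}}]\label{lem:Au}
Let $N\geq3$, and let $\Sigma$ be the image of $\{0,\infty\}\cup\mu_N$ under a M\"obius transformation. Suppose that $0,1,\infty\in\Sigma$. If $c_1,\dots,c_w$ are finite points of $\Sigma$ outside the open interval $(0,1)$, with $c_1\neq0$ and $c_w\neq1$, then $I(0;c_1,\dots,c_w;1)\in\fZ_w(N)$.
\end{lemma}

\subsection{Hypergeometric structure of the sums}
Consider the generating series
\[
\sG_z(u,v)\coloneqq\sum_{w\geq n\geq1}g_{w,n}(z)u^{w-n}v^{n-1},\qquad
\sH_z(u,v)\coloneqq\sum_{w\geq n\geq1}2^wh_{w,n}(z)u^{w-n}v^{n-1}.
\]
The next proposition expresses $\sH$ through $\sG$, by shifting a hypergeometric parameter by $\frac12$. The idea of using such a shift for descent comes from the translation invariance of Hirose--Sato \cite{HS}. The hypergeometric form \eqref{eq:G2F1} of $\sG$ is equivalent to the one in \cite[\S3.1]{Zhou}.

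\begin{proposition}\label{prop:shift}
For $z\in\mathbb D\smallsetminus\{0\}$, put
\[
p\coloneqq\frac12\Big(1-\frac1z\Big),\qquad q\coloneqq\frac12\Big(1+\frac1z\Big),\qquad y(t)\coloneqq\frac{t(1-t)}{pq}.
\]
Then, as power series in $u$ and $v$,
\begin{equation}\label{eq:shift}
\sH_z(u,v)=-\frac{\Gamma(1-2u)}{\Gamma(1-u)^2}\int_0^1\frac{1-(u+v)\,\sG_{y(t)}(u,-u-v)}{[t(1-t)]^u}\,\frac{dt}{t-p}.
\end{equation}
\end{proposition}

\begin{proof}
Let $T\coloneqq z^2/(z^2-1)$, so that $y(t)=4Tt(1-t)$. For $z\in\mathbb D\smallsetminus\{0\}$, we have $p\notin[0,1]$ and $T\notin[1,\infty)$. Hence $y(t)\notin[1,\infty)$ for $t\in[0,1]$, and every coefficient on either side of \eqref{eq:shift} is holomorphic in $z$. We may therefore assume that $|z|$, $|u|$ and $|v|$ are small.

Summing over the exponents $a_j$ first, we get
\[
\sG_y(u,v)=-\sum_{\ell\geq1}\frac{y^\ell}{\ell-u}\prod_{m=1}^{\ell-1}\Big(1-\frac v{m-u}\Big).
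\]
Let $(A)_\ell$ be the rising factorial and $\kappa_\ell\coloneqq(1-u-v)_\ell/(1-u)_\ell$. The coefficient of $y^\ell$ in $v\sG_y$ is $\kappa_\ell-\kappa_{\ell-1}$, so
\begin{equation}\label{eq:G2F1}
1+v\sG_y(u,v)=(1-y)\,{}_2F_1(1,1-u-v;1-u;y).
\end{equation}
The same summation over half-integers, followed by Pfaff's transformation \cite[(2.2.6)]{AAR}, gives
\begin{equation}\label{eq:H2F1}
\begin{split}
\sH_z(u,v)&=-\frac{2z}{1-2u}\,{}_2F_1\big(1,\tfrac12-u-v;\tfrac32-u;z^2\big)\\
&=-\frac2{1-2u}\,\frac z{1-z^2}\,{}_2F_1\big(1,1+v;\tfrac32-u;T\big).
\end{split}
\end{equation}
Euler's beta integral shows that
\[
\frac{\Gamma(2-2u)}{\Gamma(1-u)^2}\int_0^1\frac{[4t(1-t)]^k}{[t(1-t)]^u}\,dt=\frac{4^k(1-u)_k^2}{(2-2u)_{2k}}=\frac{(1-u)_k}{(\frac32-u)_k}.
\]
Applying this termwise, we turn \eqref{eq:H2F1} into
\[
\sH_z(u,v)=-\frac{\Gamma(1-2u)}{\Gamma(1-u)^2}\,\frac{2z}{1-z^2}\int_0^1\frac{{}_2F_1(1,1+v;1-u;y(t))}{[t(1-t)]^u}\,dt.
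\]
By \eqref{eq:G2F1}, the last hypergeometric function equals $[1-(u+v)\sG_{y(t)}(u,-u-v)]/[1-y(t)]$. Since $1-y(t)=(t-p)(t-q)/(pq)$, we have
\[
\frac{2z}{1-z^2}\,\frac1{1-y(t)}=\frac12\Big(\frac1{t-p}-\frac1{t-q}\Big).
\]
The substitution $t\mapsto1-t$ carries $-1/(t-q)$ to $1/(t-p)$ and preserves the rest of the integrand. This proves \eqref{eq:shift}.
\end{proof}

\subsection{Descents from level $2N$ to level $N$}
The Cayley transformation $\xi\mapsto i(\xi+1)/(\xi-1)$ maps $\{0,\infty\}\cup\mu_N$ onto $\Sigma_N\cup\{\infty\}$, where
\[
\Sigma_N\coloneqq\{i,-i\}\cup\Big\{\cot\frac{k\pi}N\Bigm|k\in\Z,\ 0<k<N\Big\}.
\]
This set is stable under negation, and it contains $0$ only when $N$ is even.

\begin{theorem}\label{thm:odd}
Let $N\geq3$ be odd, and let $x,x'\in\Sigma_N$ satisfy $x/x'\in\mathbb D$. Then
\[
h_{w,n}(x/x')\in\fZ_w(N)\qquad\text{for all }w\geq n\geq1.
\]
As a result, \eqref{eq:tan} and Conjecture \ref{conj:Au}(c) are true.
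\end{theorem}

\begin{proof}
Take $z=x/x'$ in Proposition \ref{prop:shift}. The affine map $\xi\mapsto\frac12(1+\xi/x)$ sends $-x,x,-x',x'$ to $0,1,p,q$, respectively. So $0,1,p,q,\infty$ all lie in one M\"obius image of $\{0,\infty\}\cup\mu_N$.

We have $y(0)=0$ and
\[
\frac{dy}y=\frac{dt}t+\frac{dt}{t-1},\qquad\frac{dy}{y-1}=\frac{dt}{t-p}+\frac{dt}{t-q}.
\]
By \eqref{eq:gI}, each $g_{d,m}(y(t))$ is therefore a sum of integrals $I(0;c_1,\dots,c_d;t)$ with letters in $\{0,1,p,q\}$. Also, $\log[t(1-t)]=I(0;0;t)+I(0;1;t)$. After shuffling, each coefficient of total degree $d$ in the integral in \eqref{eq:shift} becomes a $\Q$-linear combination of
\[
I(0;c_1,\dots,c_d,p;1),\qquad c_1,\dots,c_d\in\{0,1,p,q\}.
\]
Leading zeros are removed by repeatedly shuffling with $I(0;0;1)=0$. The resulting words start with a non-zero letter and end with $0$ or $p$. Lemma \ref{lem:Au} places their integrals in $\fZ_{d+1}(N)$. Since
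\[
\frac{\Gamma(1-2u)}{\Gamma(1-u)^2}=\exp\sum_{k\geq2}\frac{(2^k-2)\zeta_k}ku^k,
\]
the coefficients of degree $w-1$ in $\sH_z$ belong to $\fZ_w(N)$, as claimed.

The choice $x=\cot(b\pi/N)$, $x'=\cot(a\pi/N)$ gives \eqref{eq:tan}. Finally, $\cot^2\frac\pi5=1+\frac2{\sqrt5}$ and $\cot^2\frac{2\pi}5=1-\frac2{\sqrt5}$ imply $\tan\frac\pi5/\tan\frac{2\pi}5=\sqrt5-2$. As $-2h_{w,1}(z)=\Li_w(z)-\Li_w(-z)$, part (c) follows.
\end{proof}

\begin{remark}
The theorem also covers $z=i\tan(k\pi/N)$ and $z=i\cot(k\pi/N)$. The individual MPLs in \eqref{eq:hLi} use the additional point $0\in\Sigma_{2N}$, so Lemma \ref{lem:Au} only assigns them level $2N$. They need not descend separately. For example, $\Li_1(\sqrt5-2)=-\log2+2\log\frac{1+\sqrt5}2$ lies outside $\fZ_1(5)$, which is spanned by logarithms of units of $\Z[\mu_5,1/5]$.
\end{remark}

\section{Galois descents from triangle vertices}\label{sec:mot}

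\subsection{Some properties of motivic periods}\label{subsec:facts}
Let $K\subset\C$ be a number field, and let $R$ be a ring of $S$-integers of $K$, or $K$ itself. We use the category of mixed Tate motives over $R$, with its canonical fibre functor \cite{DG}. Let $\cP(R)$ be its graded $\Q$-algebra of effective motivic periods, and let $\cA(R)$ be the graded Hopf algebra of functions on the unipotent part of its Tannaka group. There are a period map $\per\colon\cP(R)\to\C$ and a coaction $\Delta\colon\cP(R)\to\cA(R)\otimes\cP(R)$. The letter $F$ will denote a number field that is Galois over $\Q$ and contains $K$ and all the points under discussion. We quote the following facts; see \cite[\S\S1--2, 5]{DG}, \cite{Gon} and \cite{Br12,Br17} for (M1)--(M3).

\smallskip\noindent(M1) As a graded comodule algebra, $\cP(R)\cong\cA(R)\otimes\Q[\tau]$, where $\per\tau=2\pi i$ and $\Delta\tau=1\otimes\tau$. Reduction modulo $\tau$ is a canonical map $\cP(R)\to\cA(R)$, written $x\mapsto x^\fa$. We put $\Delta'x\coloneqq\Delta x-1\otimes x-x^\fa\otimes1$. The coalgebra $\cA(R)$ is cofree. Its primitive elements form $R^\times\otimes\Q$ in weight 1 (we write $\log^\fa z$ for the class of $z$), and $\mathrm K_{2w-1}(K)\otimes\Q$ in weight $w\geq2$.

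\smallskip\noindent(M2) We have $\cA(R)\subseteq\cA(F)$ and $\cP(R)=\{x\in\cP(F)\mid\Delta x\in\cA(R)\otimes\cP(F)\}$. The group $\Gal(F/K)$ acts on the Hopf algebra $\cA(F)$ and fixes $\cA(K)$. Its invariants in $\mathrm K_{2w-1}(F)\otimes\Q$ are $\mathrm K_{2w-1}(K)\otimes\Q$.

\smallskip\noindent(M3) Iterated integrals with entries in $F$ have lifts $I^\fm\in\cP(F)$, regularized by tangent vectors $\pm1$ when necessary. Their images $I^\fa$ do not depend on the path, and $\Gal(F/K)$ acts on them by conjugating the entries. Those with entries in $\{0\}\cup\mu_N$ lie in $\cP(\Z[\mu_N,1/N])$. With non-commuting variables $e_c$ indexed by a finite subset of $F$, set
\[
L_z^\bullet\coloneqq\sum_{w\geq0}\ \sum_{c_1,\dots,c_w}I^\bullet(0;c_1,\dots,c_w;z)\,e_{c_1}\cdots e_{c_w},\qquad\bullet\in\{\fm,\fa\},
\]
so that $L_0^\fa=1$. The integrals $I^\fa$ from $c$ to $c'$ have generating series $(L_c^\fa)^{-1}L_{c'}^\fa$, so Goncharov's coaction formula takes the form
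\begin{equation}\label{eq:Gon}
\Delta L_z^\fm=\Big(L_z^\fm\big|_{e_c\mapsto L_c^\fa e_c(L_c^\fa)^{-1}}\Big)\cdot L_z^\fa.
\end{equation}
Here coefficients marked $\fa$ go to the left tensor factor, and those marked $\fm$ go to the right.

\smallskip\noindent(M4) Over $\Q[\tau]$, the motivic MZVs span $\cP(\Z)$ (Brown \cite{Br12}), and the motivic alternating MZVs span $\cP(\Z[1/2])$ (Deligne \cite{De}). Hence, for $N\in\{1,2\}$, a real number in $\per\cP_w(\Z[1/N])$ belongs to $\fZ_w(N)$.

\smallskip\noindent(M5) The Lie algebra dual to $\cA(\Z[1/2])$ is free on generators $\sigma_r$ of odd weights $r\geq1$, which act on $\cP(\Z[1/2])$ by $(\sigma_r\otimes\mathrm{id})\Delta$. An element killed by every product of $d+1$ generators is a $\Q[\tau]$-linear combination of motivic alternating MZVs of depth at most $d$ (Deligne \cite{De}; see also \cite{Gl}).

\subsection{Coaction structure of Au's sums}
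Let $\Omega$ be the set of non-zero algebraic numbers outside $[1,\infty)$. For $z\in\Omega$, formula \eqref{eq:gI} defines lifts $g^\fm_{w,n}(z)$ and $\sG_z^\fm$. The series $\sG_z^\fa$ makes sense for every algebraic $z$. For $z\neq0,1$, we put
\[
\chi_z\coloneqq\exp\big(u\log^\fa z+v\log^\fa(1-z)\big),\qquad\sB\coloneqq1+v\sG_1^\fa(u,v)\in\cA(\Z)[[u,v]].
\]
The next formula is a degenerate instance of the coaction on Lauricella functions found by Brown--Dupont \cite{BrD}. We give a direct proof.

\begin{proposition}
For $z\in\Omega$, we have
\begin{equation}\label{eq:coact}
\Delta\sG_z^\fm=\sG_z^\fa\otimes1+\sB\chi_z\otimes\sG_z^\fm.
\end{equation}
\end{proposition}

\begin{proof}
Use the alphabet $\{0,1\}$ in \eqref{eq:Gon}, and substitute
\[
e_0=\begin{pmatrix}0&0\\0&u\end{pmatrix},\qquad e_1=\begin{pmatrix}0&1\\0&v\end{pmatrix}.
\]
Only words beginning with $e_1$ contribute to the upper right entry. Thus \eqref{eq:gI} and the shuffle product give
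\[
L_z^\fa=\begin{pmatrix}1&\sG_z^\fa\\0&\chi_z\end{pmatrix},\qquad
L_1^\fa=\begin{pmatrix}1&\sG_1^\fa\\0&1\end{pmatrix},\qquad
L_1^\fa e_1(L_1^\fa)^{-1}=\begin{pmatrix}0&\sB\\0&v\end{pmatrix}.
\]
The first factor on the right-hand side of \eqref{eq:Gon} therefore has first row $(1,\ \sB\otimes\sG_z^\fm)$. Multiplying this row by the second column of $L_z^\fa$ yields \eqref{eq:coact}.
\end{proof}

The following lemma is a variant, over an arbitrary base, of the descent criteria in \cite{Gl} and \cite[\S3]{Ba}.

\begin{lemma}\label{lem:desc}
Let $E$ and $\chi$ be power series whose coefficients of degree $d$ lie in $\cP_{d+1}(F)$ and $\cA_d(R)$, respectively, with $\chi(0)=1$. Suppose that
\begin{equation}\label{eq:cocycle}
\Delta E=E^\fa\otimes1+\chi\otimes E,
\end{equation}
that $E^\fa$ is fixed by $\Gal(F/K)$, and that $E^\fa(0)\in\cA_1(R)$. Then all the coefficients of $E$ lie in $\cP(R)$.
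\end{lemma}

\begin{proof}
We show by induction on $w$ that every weight-$w$ coefficient $x$ of $E^\fa$ lies in $\cA(R)$. The case $w=1$ is a hypothesis. Let $w\geq2$. The reduced coproduct $\Delta'x$ is a coefficient of $(\chi-1)\otimes E^\fa$, so it lies in $\cA(R)\otimes\cA(R)$ by induction. By coassociativity, it is a $2$-cocycle in the cobar complex of $\cA(R)$. Cofreeness provides $x'\in\cA_w(R)$ with $\Delta'x'=\Delta'x$. Now $x-x'$ is primitive and Galois invariant, so it belongs to $\mathrm K_{2w-1}(K)\otimes\Q\subseteq\cA_w(R)$. This completes the induction.

All the left tensor factors in \eqref{eq:cocycle} thus lie in $\cA(R)$, and (M2) applies.
\end{proof}

For the converse direction, we need two elementary facts.

\begin{lemma}\label{lem:elem}
\emph{(a)} If $\chi_{z'}=\chi_z$, then $z'\in\{z,\bar z\}$.

\emph{(b)} For distinct $z_1,\dots,z_r\in\Omega$, the complex power series $1,\sG_{z_1},\dots,\sG_{z_r}$ are linearly independent over $\C[u,v]$.
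\end{lemma}

\begin{proof}
(a) The hypothesis says that $z'/z$ and $(1-z')/(1-z)$ are roots of unity. So $z'$ and $z$ have the same distance from $0$ and the same distance from $1$.

(b) Suppose that $p_0+\sum_jp_j\sG_{z_j}=0$ is a non-trivial relation. After dividing by a power of $v$, we may assume that it stays non-trivial at $v=0$. The function
\[
\sG_z(u,0)=-\sum_{w\geq1}\Li_w(z)u^{w-1}=-\int_0^1\frac{zt^{-u}}{1-zt}\,dt
\]
continues meromorphically to $\C$, with a simple pole of residue $z^k$ at each integer $u=k\geq1$. One sees this by expanding the integrand at $t=0$. Hence $\sum_jp_j(k,0)z_j^k=0$ for all $k\geq1$. Since the $z_j$ are distinct and non-zero, we get $p_j(u,0)=0$ for $j\geq1$. Then $p_0(u,0)=0$ as well, a contradiction.
\end{proof}

\subsection{An exact criterion for descent}

\begin{theorem}\label{thm:crit}
Let $z_1,\dots,z_r\in\Omega$ be distinct, and let $c_1,\dots,c_r\in\Q^\times$. The following are equivalent.
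\begin{enumerate}
\item[(i)] $\sum_jc_jg^\fm_{w,n}(z_j)\in\cP(R)$ for all $w\geq n\geq1$.
\item[(ii)] The divisor $D=\sum_jc_j[z_j]$ is invariant under $\Gal(\overline\Q/K)$, and each of the numbers $z_j$ and $1-z_j$ has a positive power in $R^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second condition in (ii) means that every $\chi_{z_j}$ has coefficients in $\cA(R)$.

Assume (ii), and partition the points according to the value of $\chi_{z_j}$. For $\gamma\in\Gal(F/K)$, we have $\chi_{\gamma z_j}=\gamma\chi_{z_j}=\chi_{z_j}$. So the part of $D$ supported on each class is Galois invariant. By \eqref{eq:coact}, the sum of $c_j\sG^\fm_{z_j}$ over a class satisfies \eqref{eq:cocycle} with $\chi=\sB\chi_{z_j}$. Its constant term reduces to $\sum c_j\log^\fa(1-z_j)\in\cA_1(R)$. Lemma \ref{lem:desc} gives (i).

Now assume (i), and put $E=\sum_jc_j\sG^\fm_{z_j}$. For a linear form $\theta\colon\cA_1(F)\to\Q$, write
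\[
\lambda_z^\theta\coloneqq u\,\theta(\log^\fa z)+v\,\theta(\log^\fa(1-z)).
\]
Let $\theta$ vanish on $\cA_1(R)$, and apply $\theta\otimes\per$ to the part of $\Delta E$ whose left factor has weight 1. The result is zero by (i). Since $\cA_1(\Z)=0$, formula \eqref{eq:coact} shows that $\sum_jc_j\lambda^\theta_{z_j}\sG_{z_j}$ is a constant. Lemma \ref{lem:elem}(b) forces $\lambda^\theta_{z_j}=0$ for each $j$. As $\theta$ was arbitrary, $\log^\fa z_j$ and $\log^\fa(1-z_j)$ lie in $\cA_1(R)$.

It remains to prove that $D$ is invariant. Take $\gamma\in\Gal(F/K)$ and write $\gamma D-D=\sum_zd_z[z]$. By the last paragraph, $\gamma$ preserves each set
\[
C_j\coloneqq\{z\in F\smallsetminus\{0,1\}\mid\chi_z=\chi_{z_j}\}\subseteq\{z_j,\bar z_j\},
\]
where the inclusion is Lemma \ref{lem:elem}(a). Since $\gamma$ fixes $E^\fa$, we have $\sum_zd_z\sG_z^\fa=0$. Applying the coproduct and dividing by $\sB\otimes1$, we obtain $\sum_zd_z\chi_z\otimes\sG_z^\fa=0$.

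Choose a new $\theta$ so that $\lambda_z^\theta$ takes different values on different sets $C_j$. Extend it multiplicatively to the subalgebra $\operatorname{Sym}\cA_1(F)$ of $\cA(F)$. The terms whose left factor has weight $k$ give
\[
\sum_zd_z(\lambda_z^\theta)^k\sG_z^\fa=0\qquad\text{for all }k\geq0.
\]
By Vandermonde's determinant, $\sum_{z\in C_j}d_z\sG_z^\fa=0$ for every $j$.

If $\gamma$ fixes $C_j$ pointwise, then $d_z=0$ on $C_j$. Otherwise $C_j=\{z,\bar z\}$ with $z\notin\mathbb R$ and $d_{\bar z}=-d_z$. The coefficient of $u$ then gives $d_z[\Li_2^\fa(z)-\Li_2^\fa(\bar z)]=0$. The regulator $\cA_2(F)\to\mathbb R$, suitably normalized, sends $\Li_2^\fa(z)$ to the Bloch--Wigner dilogarithm of $z$ \cite{BeD}. That function changes sign under complex conjugation and vanishes only on the real axis. Hence $d_z=0$ in this case too, and $\gamma D=D$.
\end{proof}

The criterion has a simple meaning in terms of the triangle with vertices $0,1,z$.

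\begin{corollary}\label{cor:list}
\emph{(a)} Suppose that $z\notin\mathbb R$ and that the angles of the triangle $0,1,z$ are integer multiples of $\pi/M$. Then
\[
g^\fm_{w,n}(z)+g^\fm_{w,n}(\bar z)\in\cP\big(\Z[2\cos\tfrac{2\pi}M,\tfrac1M]\big)\qquad\text{for all }w\geq n\geq1.
\]

\emph{(b)} For all $w\geq n\geq1$, we have $\R g_{w,n}(z)\in\fZ_w(1)$ if $z=\varrho^{\pm1}$, and $\R g_{w,n}(z)\in\fZ_w(2)$ if $z\in\big\{\pm i,1\pm i,\frac{1\pm i}2\big\}$.

\emph{(c)} With $z_j,c_j$ as in Theorem \ref{thm:crit}, suppose that $\sum_jc_jg^\fm_{w,n}(z_j)$ is a $\Q$-linear combination of motivic cyclotomic MZVs of level $N$, for all $w,n$. Then every $z_j$ outside $\Q(\mu_N)$ is one of the eight points in \emph{(b)}. If $N$ is odd, it is $\varrho^{\pm1}$.
\end{corollary}

\begin{proof}
For non-real $z$, put $\xi=z/\bar z$ and $\eta=(1-z)/(1-\bar z)$. Then $1,\xi,\eta$ are distinct, and
\begin{equation}\label{eq:tri}
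z=\frac{\xi(1-\eta)}{\xi-\eta},\qquad1-z=\frac{\eta(\xi-1)}{\xi-\eta}.
\end{equation}

(a) Here $\xi,\eta\in\mu_M$. By \eqref{eq:tri}, $z$ and $1-z$ are units of $\Z[\mu_M,1/M]$, and their $M$-th powers are real. The divisor $[z]+[\bar z]$ is invariant over $\Q(\cos\frac{2\pi}M)$, so Theorem \ref{thm:crit} applies.

(b) For each of these points, $[z]+[\bar z]$ is invariant over $\Q$. If $z=\varrho^{\pm1}$, then $z^6=(1-z)^6=1$. For the other six, $z^8$ and $(1-z)^8$ are powers of 2. Apply Theorem \ref{thm:crit} with $R=\Z$ or $\Z[1/2]$, followed by (M4).

(c) By (M3), condition (ii) holds for $K=\Q(\mu_N)$ and $R=\Z[\mu_N,1/N]$. Let $z=z_j\notin K$. By Lemma \ref{lem:elem}(a), its conjugates over $K$ are exactly $z$ and $\bar z\neq z$, and $\chi_z=\chi_{\bar z}$. So $\xi$ and $\eta$ are roots of unity, and $L\coloneqq\Q(z,\bar z)=\Q(\xi,\eta)$ is cyclotomic. The image of $\Gal(\overline\Q/K)$ in $\Gal(L/\Q)$ is generated by complex conjugation, so $L\cap K=L\cap\mathbb R$. An intersection of cyclotomic fields is cyclotomic, and the only real cyclotomic field is $\Q$. Thus $L$ is $\Q(i)$ or $\Q(\varrho)$.

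By (ii), every ratio of two side lengths of the triangle has a positive power in $R^\times$. If $L=\Q(i)$, the angles are multiples of $\pi/4$. The triangle is then right-angled and isosceles, which gives the last six points in (b), and the ratio $\sqrt2$ forces $2\mid N$. If $L=\Q(\varrho)$, the angles are multiples of $\pi/6$. Unless the triangle is equilateral, it has a side ratio $\sqrt3$. That would force $3\mid N$ and $z\in K$, which we excluded.
\end{proof}

\begin{remark}
Part (b) recovers Conjecture \ref{conj:Au}(a)(b), though without the explicit reductions in \cite{Zhou}. Part (a) applies to every non-real root of unity, and identifies the general phenomenon as a descent to the maximal real subfield. That subfield is again cyclotomic only when it is $\Q$. Part (c) accounts, at the motivic level, for the negative outcome of the computations at other roots of unity in \cite[\S4.4]{Zhou}.
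\end{remark}

Zhou \cite[\S4.4]{Zhou} bounded the depth of the reduction of $\R g_{w,2}(\varrho)$. We now obtain a bound for every $n$.

\begin{corollary}\label{cor:depth}
Let $z\in\{i,\varrho\}$. Put $d=n$ if $w-n$ is even, and $d=n-1$ otherwise. Then $\R g_{w,n}(z)$ is a $\Q[\pi^2]$-linear combination, homogeneous of weight $w$, of alternating MZVs of depth at most $d$. Here $1$ counts as the value of depth $0$.
\end{corollary}

\begin{proof}
The series $E=\sG_z^\fm+\sG_{\bar z}^\fm$ has coefficients in $\cP(\Z[1/2])$, and it satisfies \eqref{eq:cocycle} with $\chi=\sB\chi_z$. As $\log^\fa z=0$, we have $\chi\equiv1\pmod v$. Hence $\sigma_rE=\alpha_r+\beta_rE$, where $\alpha_r,\beta_r\in\Q[u,v]$ are homogeneous of degrees $r-1$ and $r$, and $v$ divides $\beta_r$. Iteration gives
\[
\sigma_{r_k}\cdots\sigma_{r_1}E=\beta_{r_1}\cdots\beta_{r_{k-1}}(\alpha_{r_k}+\beta_{r_k}E).
\]
The coefficient of $u^{w-n}v^{n-1}$ on the right vanishes when $k=n+1$. When $k=n$, only the term containing $\alpha_{r_k}$ can contribute, and this requires $w=r_1+\dots+r_n\equiv n\pmod2$. So this coefficient of $E$ is killed by every product of $d+1$ generators. Apply (M5), then take periods and real parts.
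\end{proof}

\subsection{Application to polylogarithmic ladders}

\begin{theorem}\label{thm:ladder}
Let $\varepsilon\in R^\times$ have infinite order. Let $z_1,\dots,z_r\in\Omega$ satisfy $\log^\fa z_j=m_j\log^\fa\varepsilon$ with $m_j\in\Q^\times$, and let $c_1,\dots,c_r\in\Q$. Suppose that $\sum_jc_j[z_j]$ is invariant under $\Gal(\overline\Q/K)$ and that $\sum_jc_j\log^\fa(1-z_j)\in R^\times\otimes\Q$. Then
\[
\sum_jc_jm_j^{1-w}\Li_w^\fm(z_j)\in\cP(R)\qquad\text{for all }w\geq1.
\]
As a result, Conjecture \ref{conj:Au}(d) is true.
\end{theorem}

\begin{proof}
The displayed sums are the coefficients of $E(u)=-\sum_jc_j\sG^\fm_{z_j}(u/m_j,0)$. Since $\sB=1$ at $v=0$, formula \eqref{eq:coact} gives \eqref{eq:cocycle} with $\chi=\exp(u\log^\fa\varepsilon)$. Conjugate points have the same exponent $m_j$, so $E^\fa$ is Galois invariant. Lemma \ref{lem:desc} proves the first assertion.

For (d), take $R=\Z[1/2]$, $\varepsilon=\frac12$ and the divisor $[-\frac18]-2[\frac14]$, with exponents $3$ and $2$. The condition in weight 1 holds because $\frac98\cdot(\frac34)^{-2}=2$. By (M4),
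\[
3^{1-w}\Li_w\big(-\tfrac18\big)-2^{2-w}\Li_w\big(\tfrac14\big)\in\fZ_w(2).\qedhere
\]
\end{proof}

\section{Application to Broadhurst's conjecture}\label{sec:Br}

The link between double zeta values and period polynomials is due to Gangl--Kaneko--Zagier \cite{GKZ}, and Ma \cite{Ma} found that the Hecke operator $T_2$ appears in the coaction at level 2. We use these two ideas to reduce Conjecture \ref{conj:Br} to the independence of certain periods of cusp forms. In this section, $w\geq4$ is even and $M\coloneqq M_w$.

\subsection{Some properties of period polynomials}
Let $W$ be the space of real homogeneous polynomials $P(X,Y)$ of degree $w-2$ that are even in each variable and satisfy
\begin{equation}\label{eq:period}
P(X,Y)+P(Y,X)=0,\qquad P(X,Y)=P(X-Y,Y)-P(X-Y,X).
\end{equation}
Let $\mathcal S$ be the space of level-one cusp forms of weight $w$ with real Fourier coefficients. For $f\in\mathcal S$, let $r_f$ be the even part of $\int_0^\infty f(iy)(X-iyY)^{w-2}\,dy$. By the Eichler--Shimura theorem \cite[\S1]{KZ}, the map $f\mapsto r_f$ is injective, and
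\begin{equation}\label{eq:ES}
W=\mathbb R\,(X^{w-2}-Y^{w-2})\oplus\{r_f\mid f\in\mathcal S\}.
\end{equation}
The operator
\[
(\mathsf TP)(X,Y)\coloneqq P(2X,Y)+P(X,2Y)+P(X+Y,2Y)+P(2X,X+Y)
\]
satisfies $\mathsf Tr_f=r_{T_2f}$ \cite{Za}, and it multiplies $X^{w-2}-Y^{w-2}$ by $1+2^{w-1}$. This number is not an eigenvalue of $T_2$ on $\mathcal S$, since those have modulus at most $2^{(w+1)/2}$ by Deligne's bound.

We claim no novelty for the next lemma. For the independence of periods, see Fukuhara \cite{Fu}, and for the method of Chebyshev systems used here, see Wang \cite{Wa}. We include a proof of the case we need.

\begin{lemma}\label{lem:cusp}
If $f\in\mathcal S$ and $\int_0^\infty f(iy)y^{2k}\,dy=0$ for $k=1,\dots,M$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose that $f\neq0$, so that $w\geq12$ and $2M<(w-2)/2$. By modularity, $f(iy)$ is orthogonal on $(1,\infty)$ to the linearly independent polynomials
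\[
\varphi_k(y)\coloneqq y^{2k}+(-1)^{w/2}y^{w-2-2k},\qquad k=1,\dots,M.
\]
By the valence formula, $f(iy)$ changes sign at only $m\leq M-1$ points $y_1,\dots,y_m>1$. Choose a non-zero real combination $\varphi$ of $\varphi_1,\dots,\varphi_{m+1}$ that vanishes at these points. It has at most $2m+2$ monomials, so Descartes' rule allows at most $2m+1$ positive zeros, counted with multiplicity. These zeros are symmetric under $y\mapsto1/y$. Hence $y_1,\dots,y_m$ are the only zeros in $(1,\infty)$, and they are simple. Then $f(iy)\varphi(y)$ does not change sign on $(1,\infty)$, which contradicts orthogonality.
\end{proof}

\subsection{The coaction in depth two}
For a root of unity $\xi$, put $\ell_\xi^\bullet(X)\coloneqq\sum_{k\geq1}\Li_k^\bullet(\xi)X^{k-1}$, with $\Li_1^\bullet(1)=0$. We recall the standard relations in depth one \cite{DG,Gl}. For $k\geq2$, the element $\zeta_k^\fa$ vanishes exactly when $k$ is even, and
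\begin{equation}\label{eq:dep1}
\begin{gathered}
\Li_k^\fa(1/\xi)=(-1)^{k-1}\Li_k^\fa(\xi),\qquad\Li_k^\fm(-1)=(2^{1-k}-1)\zeta_k^\fm,\\
\Li_k^\fm(\varrho)+\Li_k^\fm(\bar\varrho)=(1-2^{1-k})(1-3^{1-k})\zeta_k^\fm.
\end{gathered}
\end{equation}
In weight one, $\Li_1^\fm(\varrho^{\pm1})=\pm\tau/6$.

\begin{lemma}
For roots of unity $\xi$ and $\eta$, we have
\begin{equation}\label{eq:dep2}
\begin{split}
\Delta'\sum_{a,b\geq1}\Li^\fm_{a,b}(\xi,\eta)X^{a-1}Y^{b-1}={}&\ell^\fa_\eta(Y)\otimes\ell^\fm_\xi(X)+\ell^\fa_\xi(X-Y)\otimes\ell^\fm_{\xi\eta}(Y)\\
&-\ell^\fa_{1/\eta}(X-Y)\otimes\ell^\fm_{\xi\eta}(X).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For roots of unity $c$ and $z$, shuffling with $\log^\fa z=0$ gives
\[
\sum_{j,k\geq0}I^\fa(0;0^j,c,0^k;z)A^jB^k=-\ell^\fa_{z/c}(B-A).
\]
The same formula holds for $I^\fm$ when $z=1$. Put $c=1/(\xi\eta)$ and $c'=1/\xi$. By \eqref{eq:LiI}, we must extract the coefficient of $e_ce_0^{b-1}e_{c'}e_0^{a-1}$ from \eqref{eq:Gon} at $z=1$. Non-empty words in $e_0$ alone have coefficient zero in all the series involved. So, apart from the two terms removed in $\Delta'$, exactly one of the letters $e_c,e_{c'}$ comes from $L_1^\fm$. The other comes from $L_{c'}^\fa$ on the left of $e_{c'}$, from the final factor $L_1^\fa$, or from $(L_c^\fa)^{-1}$ on the right of $e_c$. These three cases give the three terms of \eqref{eq:dep2}, in order.
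\end{proof}

\subsection{One alternating sum for each cusp form}
Let $\mathcal D$ be the $\Q$-span of the motivic MZVs of weight $w$ and depth at most 2. Put
\[
U_k\coloneqq\Li^\fm_{w-2k-1,2k+1}(-1,-1),\qquad J\coloneqq\tfrac12\big[\Li^\fm_{w-1,1}(\varrho,1)+\Li^\fm_{w-1,1}(\bar\varrho,1)\big].
\]

\begin{theorem}\label{thm:Br}
There are unique $Q_{w,1},\dots,Q_{w,M}\in\Q$ such that
\[
3^{w-4}J+\sum_{k=1}^MQ_{w,k}U_k\in\mathcal D.
\]
With these coefficients, \eqref{eq:Br} is a $\Q$-linear combination of MZVs of weight $w$ and depth at most $2$.
\end{theorem}

\begin{proof}
Let $V$ be the $\Q$-vector space with basis $\zeta_r^\fa\otimes\zeta_s^\fm$, where $r,s\geq3$ are odd and $r+s=w$. Define
\[
\mathcal W\coloneqq\{x\in\cP_w(\Q(\varrho))\mid x^\fa\text{ is fixed by }\Gal(\Q(\varrho)/\Q),\ \Delta'x\in V\}.
\]
If $x\in\mathcal W$ and $\Delta'x=0$, then $x^\fa\in\mathrm K_{2w-1}(\Q)\otimes\Q$, which is zero for even $w$. So $\Delta x=1\otimes x$, and $x\in\Q\tau^w=\Q\zeta_w^\fm$. Thus the kernel of $\Delta'\colon\mathcal W\to V$ lies in $\mathcal D$. It suffices to show that $\mathcal W$ contains $J$, $\mathcal D$ and the $U_k$, and that $\Delta'U_1,\dots,\Delta'U_M$ form a basis of $V/\Delta'\mathcal D$.

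We identify a linear form $\zeta_r^\fa\otimes\zeta_s^\fm\mapsto p_{r,s}\in\mathbb R$ on $V$ with the polynomial $P=\sum p_{r,s}X^{r-1}Y^{s-1}$. These are the homogeneous polynomials of degree $w-2$ that are even in each variable and divisible by $X^2Y^2$. The form $P$ sends the weight-$w$ part of $\ell_1^\fa(A)\otimes\ell_1^\fm(B)$ to $P(A,B)$.

\smallskip\noindent(a) \emph{The element $J$.} Set $\xi=\varrho^{\pm1}$, $\eta=1$ and $Y=0$ in \eqref{eq:dep2}, and average over the two signs. The first term vanishes. The second cancels in weight $w$, because $\Li^\fa_{w-1}(\varrho)=\Li^\fa_{w-1}(\bar\varrho)$ and $\Li_1^\fm(\varrho)=-\Li_1^\fm(\bar\varrho)$. By \eqref{eq:dep1}, the third gives
\begin{equation}\label{eq:J}
\Delta'J=-\frac12\sum_{\substack{r+s=w\\r,s\geq3\text{ odd}}}(1-2^{1-s})(1-3^{1-s})\,\zeta_r^\fa\otimes\zeta_s^\fm.
\end{equation}
As $J^\fa$ is Galois invariant, we have $J\in\mathcal W$.

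\smallskip\noindent(b) \emph{Double zeta values.} Taking $\xi=\eta=1$ in \eqref{eq:dep2} shows that $\mathcal D\subseteq\mathcal W$. The regularized value with $a=1$ also lies in $\mathcal D$, by the shuffle product. So $P$ annihilates $\Delta'\mathcal D$ if and only if
\[
P(Y,X)+P(X-Y,Y)-P(X-Y,X)=0.
\]
Symmetrizing in $X$ and $Y$, we see that this is equivalent to \eqref{eq:period}. The annihilator of $\Delta'\mathcal D$ is therefore $\{P\in W\mid P(X,0)=0\}$. By \eqref{eq:ES}, the quotient $V/\Delta'\mathcal D$ has dimension $M$.

\smallskip\noindent(c) \emph{Alternating sums.} Take $\xi=\eta=-1$ in \eqref{eq:dep2}, and use
\[
\ell^\bullet_{-1}(X)=\ell_1^\bullet(X/2)-\ell_1^\bullet(X)-\log^\bullet2.
\]
In weight $w$, the terms containing $\log2$ affect only the monomials $X^{w-2}$ and $Y^{w-2}$. Hence $U_k\in\mathcal W$ for $1\leq k\leq M$. Let $P$ annihilate $\Delta'\mathcal D$, and write $Z=X-Y$. The value of $P$ on $\Delta'U_k$ is the coefficient of $X^{w-2-2k}Y^{2k}$ in
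\begin{multline*}
P\big(\tfrac Y2,\tfrac X2\big)-P\big(\tfrac Y2,X\big)-P\big(Y,\tfrac X2\big)+P(Y,X)\\
+P\big(\tfrac Z2,Y\big)-P\big(\tfrac Z2,X\big)-\big[P(Z,Y)-P(Z,X)\big].
\end{multline*}
By \eqref{eq:period}, the bracket equals $P(X,Y)$. Antisymmetry and homogeneity turn the whole expression into
\[
2^{2-w}\big[P(2X,Y)+P(X,2Y)+P(Z,2Y)+P(2X,Z)-(1+2^{w-1})P(X,Y)\big].
\]
Since $\mathsf TP\in W$ is even in $Y$, this is the polynomial
\begin{equation}\label{eq:Ptilde}
\widetilde P\coloneqq2^{2-w}(\mathsf T-1-2^{w-1})P.
\end{equation}

\smallskip\noindent(d) \emph{Conclusion.} Suppose that $P$ also annihilates $\Delta'U_1,\dots,\Delta'U_M$. Write $P=c\,(X^{w-2}-Y^{w-2})+r_f$ as in \eqref{eq:ES}. Then $\widetilde P=r_{\tilde f}$ with $\tilde f=2^{2-w}(T_2-1-2^{w-1})f$. By (c), we have $\int_0^\infty\tilde f(iy)y^{2k}\,dy=0$ for $k=1,\dots,M$. Lemma \ref{lem:cusp} gives $\tilde f=0$, and hence $f=0$. Finally, $P(X,0)=0$ gives $c=0$. So the $M$ elements $\Delta'U_k$ span the $M$-dimensional space $V/\Delta'\mathcal D$, and they form a basis.

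This proves the motivic assertion. The numerical one follows by taking periods.
\end{proof}

\begin{remark}
The proof computes Broadhurst's coefficients. By \eqref{eq:J} and \eqref{eq:Ptilde}, they are determined by the equations
\[
\sum_{k=1}^MQ_{w,k}\,[X^{w-2-2k}Y^{2k}]\widetilde P=\frac{3^{w-4}}2\Big[P\big(1,\tfrac16\big)-P\big(1,\tfrac12\big)-P\big(1,\tfrac13\big)\Big],
\]
where $P$ runs over the elements of $W$ with $P(X,0)=0$. For $w=12$ and $P=X^2Y^2(X^2-Y^2)^3$, this reads $-\frac{2073}{1024}Q_{12,1}=-\frac{2073}4$, so $Q_{12,1}=256$. For $w=16$ and $P=X^2Y^2(X^2-Y^2)^3(2X^4-X^2Y^2+2Y^4)$, it gives $Q_{16,1}=19840$. Both values agree with those found numerically in \cite[\S4]{MDV}.
\end{remark}

\end{document}
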